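# A short proof of the Neumann-Coto–Scott projection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumann-Coto and Scott proved that if $l$ and $m$ are distinct lifts of a closed geodesic of length $L$ on an orientable hyperbolic surface, then the orthogonal projection of one onto the other has length less than $L$. We give a short, self-contained proof using traces of $2\times2$ matrices. It yields the bound $2\log\cosh(L/2)$, which is attained for every $L$, and it gives sharp bounds for self-intersection angles.

## 1. Introduction

An orientable hyperbolic surface is a quotient $M=\mathbb H^2/\Gamma$, where $\Gamma<\mathrm{PSL}_2(\mathbb R)$ is discrete and acts freely. We make no finiteness assumption on $M$, and closed geodesics need not be primitive.

**Theorem 1.** *Let $\gamma$ be a closed geodesic of length $L$ on an orientable hyperbolic surface, and let $l$ and $m$ be distinct geodesics in $\mathbb H^2$ above $\gamma$. Then the length $P$ of the orthogonal projection of either line onto the other satisfies*
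$$P\le 2\log\cosh(L/2)<L .$$

### Previous results

The inequality $P<L$ is the main theorem of Neumann-Coto and Scott [NS, Theorem 5.1]. Theirs is the only proof I know of, and it occupies most of their paper. It passes to a cover that is a three-holed sphere or a one-holed torus, tiles $\mathbb H^2$ by quadrilaterals, and studies axes in the dual tree. It then makes a long case analysis of reduced words, separately for the two surfaces.

The difficulty lies in crossing lifts. For disjoint lifts, a short argument [NS, Lemma 2.1] already gives an inequality equivalent to the one in Theorem 1.

Neumann-Coto and Scott deduce that the angle $\phi$ between two outgoing arcs of $\gamma$ at a self-intersection satisfies
$$\Pi(L/2)<\phi<\pi-\Pi(L/4).$$
Here $\Pi(t)\in(0,\pi/2)$ is the angle of parallelism, given by $\sin\Pi(t)=1/\cosh t$. An earlier inequality of Gilman, discussed in [NS], gives a lower bound of order $e^{-L}$ rather than $e^{-L/2}$. At the end of [NS] the authors suggest that crossing lifts might satisfy $P<L-c$ for a universal $c>0$, and that this could double their lower bound for $\phi$.

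### What is new

The main contribution is the proof in Sections 2 and 3. It consists of one lemma about a quadratic polynomial and one matrix computation. It uses no classification of surfaces or of two-generator groups, and no tilings, trees or word combinatorics.

The same computation proves the suggestion in [NS], with the best constant.

**Theorem 2.** *In Theorem 1, suppose that $l$ and $m$ cross. Orient them by an orientation of $\gamma$, and let $\phi\in(0,\pi)$ be the angle between their positive directions. Then*
$$\sinh(L/2)\sin(\phi/2)\ge2,\qquad \cosh(L/4)\cos(\phi/2)\ge1. \tag{1}$$
*Consequently*
$$P<L-\log16,\qquad 4\,\Pi(L/2)<\phi\le\pi-2\,\Pi(L/4). \tag{2}$$
*Each inequality in (1) is an equality for some arbitrarily long geodesics, and the constants $\log 16$, $4$ and $2$ in (2) are optimal.*

### Credit for the ingredients

The lemma in Section 2 is known. It belongs to the theory of two-generator Fuchsian groups of Purzitsky [P] and Rosenberger [R], and its threshold $18$ is prominent in Goldman's work [G]. We prove it in full, by a form of the Markov descent used in [KR] and [G]. Formula (6) below is familiar from the proof of Jørgensen's inequality [J].

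The new observation is that these classical tools give the projection theorem directly. This parallels the tree version of the theorem [NS, Lemma 1.2], whose proof uses the fact that a nontrivial commutator in a free group cannot be short.

## 2. A gap for traces of commutators

For $X,Y\in \mathrm{SL}_2(\mathbb R)$, write $[X,Y]=XYX^{-1}Y^{-1}$, and put $x=\operatorname{tr}X$, $y=\operatorname{tr}Y$ and $t=\operatorname{tr}YX$. We use Fricke's identities
$$\operatorname{tr}YX+\operatorname{tr}YX^{-1}=xy,\qquad \operatorname{tr}[X,Y]=x^2+y^2+t^2-xyt-2. \tag{3}$$
The first follows from $X+X^{-1}=xI$. Applied to the matrices $XY$ and $YX$, it gives $\operatorname{tr}[X,Y]=t^2-\operatorname{tr}X^2Y^2$. Substituting $X^2=xX-I$ and $Y^2=yY-I$ gives the second.

**Lemma.** *Let $G<\mathrm{SL}_2(\mathbb R)$ be a group containing $-I$ in which every element has $|\operatorname{tr}|\ge2$. If $X,Y\in G$ and $\operatorname{tr}[X,Y]>2$, then $\operatorname{tr}[X,Y]\ge18$.*

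*Proof.* Put $k=\operatorname{tr}[X,Y]-2>0$. This number is unchanged if we swap $X$ and $Y$, change the sign of either, or replace $Y$ by $YX^{\pm1}$. So we may assume $2\le x\le y$. Let $z\le w$ be the traces of $YX$ and $YX^{-1}$, in increasing order. By (3), they are the two roots of
$$f(t)=t^2-xy\,t+x^2+y^2-4-k .$$

If $z\le-2$, then $f(z)=0$ gives
$$k=x^2+y^2+z^2+xy|z|-4\ge16,$$
and we are done.

Otherwise $z\ge2$, so $w=xy-z<xy$. Since $y^2\ge x^2\ge x+2$,
$$(y-z)(w-y)=-f(y)=k+(x-2)(y^2-x-2)\ge k .$$
Hence $z<y<w$ and $y-z>k/(xy)$. Replace $Y$ by whichever of $YX^{\pm1}$ has trace $z$, reorder the pair, and repeat.

During this process $xy$ never exceeds its initial value $p$, so each step lowers $x+y$ by more than $k/p$. Since $x+y\ge4$ throughout, we reach the case $z\le-2$ after finitely many steps. ∎

## 3. Proof of Theorem 1

Let $G$ be the preimage of $\Gamma$ in $\mathrm{SL}_2(\mathbb R)$. Since $\Gamma$ acts freely, it has no elliptic elements, so every element of $G$ has $|\operatorname{tr}|\ge2$.

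The hypotheses are symmetric in $l$ and $m$, so it suffices to project $m$ onto $l$. In the upper half-plane, take $l$ to be the imaginary axis. Then $G$ contains matrices
$$A=\begin{pmatrix}e^{L/2}&0\\0&e^{-L/2}\end{pmatrix},\qquad B=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\text{with } m=Bl .$$

The endpoints of $m$ are $b/d$ and $a/c$. Neither is $0$ or $\infty$, for otherwise the lifts $A^nm$ would accumulate on $l$, whereas the lifts of a closed geodesic form a locally finite family. Thus $abcd\ne0$. Orthogonal projection onto $l$ is the map $\zeta\mapsto i|\zeta|$. It sends $m$ onto the segment between $i|b/d|$ and $i|a/c|$, so
$$e^{P}=\max\left\{\frac{|ad|}{|bc|},\ \frac{|bc|}{|ad|}\right\}. \tag{4}$$

Replacing $B$ by $BA^n$ preserves $m$ and multiplies $a/d$ by $e^{nL}$. We may therefore assume $e^{-L/2}\le|a/d|\le e^{L/2}$, which gives
$$(|a|+|d|)^2=|ad|\,\bigl(|a/d|+2+|d/a|\bigr)\le4|ad|\cosh^2(L/4). \tag{5}$$
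Multiplying out the commutator and using $ad=1+bc$ gives
$$\operatorname{tr}[A,B]=2ad-bc\,(e^{L}+e^{-L})=2-4bc\sinh^2(L/2). \tag{6}$$

**Case 1: $|ad|\ge|bc|$.** The trace in (6) is not $2$, since $bc\neq0$. It does not lie in $(-2,2)$, since $[A,B]\in G$, and it does not lie in $(2,18)$, by the Lemma. So it differs from $2$ by at least $4$, which means that $|bc|\sinh^2(L/2)\ge1$. Therefore
$$e^P=\frac{|1+bc|}{|bc|}\le1+\sinh^2(L/2)=\cosh^2(L/2).$$

**Case 2: $|ad|<|bc|$.** Since $ad=1+bc$, we must have $bc<0$. Using $|a+d|\ge2$ and then (5),
$$4|bc|=4-4ad\le(a+d)^2-4ad=(a-d)^2\le4|ad|\cosh^2(L/4).$$
Therefore $e^P\le\cosh^2(L/4)$.

In both cases $e^P\le\cosh^2(L/2)<e^L$. ∎

This completes the proof of the Neumann-Coto–Scott theorem. The remaining section concerns only the refinements.

## 4. Angles and sharpness

### The inequalities in Theorem 2

Keep the notation of Section 3. The map $B$ takes the oriented line $l$ to the oriented line $m$. Hence $B=D_1RD_2$, where $D_1,D_2\in\mathrm{SL}_2(\mathbb R)$ are diagonal (translations along $l$) and $R$ is a rotation about $i$ through $\pm\phi$. The diagonal factors do not affect $ad$ or $bc$, so
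$$ad=\cos^2(\phi/2),\qquad bc=-\sin^2(\phi/2). \tag{7}$$

Now (6) reads
$$\operatorname{tr}[A,B]=2+4\sinh^2(L/2)\sin^2(\phi/2)>2,$$
and the Lemma gives the first inequality in (1). The second follows from (5) and (7), because $|a|+|d|\ge|a+d|\ge2$.

By (4) and (7), $e^P$ is the larger of $\cot^2(\phi/2)$ and $\tan^2(\phi/2)$. By (1),
$$\cot(\phi/2)<\tfrac12\sinh(L/2),\qquad \tan(\phi/2)\le\sinh(L/4)<\tfrac12\sinh(L/2).$$
So $e^P<\frac14\sinh^2(L/2)<e^L/16$. Finally, (1) gives
$$\sin\frac\phi4\ge\frac12\sin\frac\phi2\ge\frac1{\sinh(L/2)}>\sin\Pi(L/2),\qquad \sin\frac{\pi-\phi}2\ge\frac1{\cosh(L/4)}=\sin\Pi(L/4).$$
All the angles compared lie in $(0,\pi/2)$, so (2) follows.

### Sharpness of Theorem 2

For $s\ge2$, let
$$U=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
These maps pair the sides of the region $\{|\operatorname{Re}\zeta|\le s/2,\ |s\zeta\pm1|\ge1\}$. By the usual ping-pong argument they generate a discrete free group.

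For $n\ge1$, take $A=U^nV$ and $B=U$. Let $l$ be the axis of $A$, let $L$ be its translation length, and let $m=Bl$. Then
$$2\cosh(L/2)=\operatorname{tr}A=2+ns^2,\qquad \operatorname{tr}[A,B]=\operatorname{tr}[V,U]=2+s^4 .$$
After conjugating so that $A$ is diagonal, (6) gives
$$-bc=\frac{s^2}{n(ns^2+4)}\in(0,1).$$
Thus $ad$ and $bc$ have opposite signs, and so do the endpoints of $m$. Hence $l$ and $m$ cross, and (7) applies.

* If $s=2$, then $\operatorname{tr}[A,B]=18$, so the first inequality in (1) is an equality for every $n$. As $n\to\infty$ we have $L\to\infty$ and $\phi\sim8e^{-L/2}\sim4\Pi(L/2)$. Also $e^P=\cot^2(\phi/2)\sim e^L/16$.
* If $n=1$, then $\cos^2(\phi/2)=4/(s^2+4)=1/\cosh^2(L/4)$. So the second inequality in (1) is an equality, and $\phi=\pi-2\Pi(L/4)$, for every $s\ge2$.

This completes the proof of Theorem 2. ∎

### Sharpness of Theorem 1

Given $L>0$, take the diagonal matrix $A$ of Section 3 and
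$$B=\frac1{\sinh(L/2)}\begin{pmatrix}\cosh(L/2)&1\\1&\cosh(L/2)\end{pmatrix}.$$
Then $A(\pm e^{-L/2})=\pm e^{L/2}$ and $B(-e^{\pm L/2})=e^{\pm L/2}$. So $A$ and $B$ pair opposite sides of the ideal quadrilateral with vertices $-e^{L/2},-e^{-L/2},e^{-L/2},e^{L/2}$. By ping-pong they generate a discrete free group; the quotient is a once-punctured torus. For the axis $l$ of $A$ and $m=Bl$, formula (4) gives $e^P=\cosh^2(L/2)$. Hence the bound in Theorem 1 is attained for every $L$.
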